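\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\D}{\mathrm{D^b}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

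\title[Multi-mutations and P-twists via a Koszul complex]
{Multi-mutations and P-twists for Mukai flops \\ via one Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hara constructed non-commutative crepant resolutions (NCCRs) of the minimal
nilpotent orbit closure of type A, and proved that the P-twists on its crepant
resolution are compositions of two multi-mutations. We give a short proof of this
theorem. It rests on one Koszul complex, which is exact on one side of the Mukai
flop and which, on the other side, is the cone that occurs in the definition of the
P-twist. We also give short proofs of the accompanying results on the quiver of the
NCCR, its moduli spaces, the Kawamata--Namikawa functors and Iyama--Wemyss
mutations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article simplifies the proofs of Hara's results \cite{H17} on
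non-commutative crepant resolutions and Mukai flops. Our principal target is the
theorem in which that paper culminates, Theorem \ref{main} below. We also reprove
the theorems leading up to it. No result of \cite{H17} is assumed.

\subsection{The NCCRs}
Let $V=\C^N$ with $N\geq 2$, and put $n=N-1$. Let $B(1)\subset\End(V)$ be the set
of square-zero endomorphisms of rank one. The coordinate ring $R$ of
$\overline{B(1)}=B(1)\cup\{0\}$ is normal and Gorenstein of dimension $2n$
\cite{KP79,Pa91}. Write $\cM_a$ for the homogeneous line bundle on $B(1)$ with
fibre $(\Ima X)^{\otimes -a}$ at $X$, and put
\[ M_a=H^0(B(1),\cM_a),\qquad I_k=\{k-n,\dots,k\}. \]

\begin{thm}[see Thm.~\ref{nccr}]\label{intro nccr}
\begin{enumerate}
\item[(a)] The $R$-module $M_a$ is maximal Cohen--Macaulay for $|a|\leq n$.
\item[(b)] The algebra $\Lambda_k=\End_R(\bigoplus_{a\in I_k}M_a)$ is an NCCR of
$R$ for every $k\in\Z$.
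\end{enumerate}
\end{thm}

The cotangent bundles $Y$ of $\PP(V)$ and $Y^+$ of $\PP(V^*)$ are crepant
resolutions of $\overline{B(1)}$. They carry the tilting bundles
\[ \cT_k=\bigoplus_{a\in I_k}\cO_Y(a),\qquad
   \cT'_k=\bigoplus_{a\in I_k}\cO_{Y^+}(-a), \]
both with endomorphism algebra $\Lambda_k$. Thus we obtain equivalences
\[ \D(Y)\xrightarrow{\ \Psi_k\ }\D(\Lambda_k)\xleftarrow{\ \Psi'_k\ }\D(Y^+). \]
(In \cite{H17}, $\cT'_k$ and $\Psi'_k$ are called $\cT^+_{N-k-1}$ and
$\Psi^+_{N-k-1}$.) The tilting property goes back to Toda and Uehara \cite{TU10},
and we prove it by the usual argument; see \cite{SV18} for hypertoric varieties in
general. For (a) we use a Mayer--Vietoris sequence, in the tradition of \cite{St82}
and \cite[\S 8]{VdB04}, in place of duality theory.

\subsection{The quiver}
Let $v_1,\dots,v_N$ and $f_1,\dots,f_N$ be dual bases of $V$ and $V^*$, and let
$S=\C[x_{ij}]$ be the coordinate ring of $\End(V)$. The double Beilinson quiver
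$\widetilde\Gamma$ is
\[ 0\rightleftarrows 1\rightleftarrows\cdots\rightleftarrows n, \]
with arrows $f_1,\dots,f_N$ from $a$ to $a+1$ and $v_1,\dots,v_N$ from $a+1$ to $a$.

\begin{thm}[see \S\ref{sec quiver}]\label{quiver}
The $S$-algebra $\Lambda_k$ is the quotient of $S\widetilde\Gamma$ by the following
relations, imposed wherever the paths exist:
\[ v_iv_j=v_jv_i,\quad f_if_j=f_jf_i,\quad v_jf_i=x_{ij}=f_iv_j,\quad
   \sum_i f_iv_i=0=\sum_i v_if_i. \]
\end{thm}

Both $Y$ and $Y^+$ are fine moduli spaces of representations of this quiver
(Theorem \ref{moduli}).

\subsection{Flops, twists and mutations}
Kawamata \cite{Ka02} and Namikawa \cite{Na03} obtained derived equivalences from
a reducible correspondence $\widehat Y$ between $Y$ and $Y^+$. We recall the
resulting functors $\KN_k\colon\D(Y)\to\D(Y^+)$ and $\KN'_k\colon\D(Y^+)\to\D(Y)$
in \S\ref{sec KN}.

\begin{thm}[see \S\ref{sec KN}]\label{KN}
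For all $k\in\Z$ we have $\KN_k\simeq(\Psi'_k)^{-1}\circ\Psi_k$ and
$\KN'_{n-k}\simeq\Psi_k^{-1}\circ\Psi'_k$.
\end{thm}

Hara's multi-mutations are functors
$\nu_k^\pm\colon\D(\Lambda_k)\to\D(\Lambda_{k\pm1})$ defined in terms of
$R$-modules (\S\ref{sec multi}). For $N\geq3$, each is a composition of $N-1$
Iyama--Wemyss mutations (Theorem \ref{IW}). Let $j\colon\PP(V)\to Y$ be the zero
section, and let $P_k$ be the P-twist around $j_*\cO_{\PP(V)}(k)$.

\begin{thm}[see \S\ref{sec twist}]\label{main}
For all $k\in\Z$, the following diagram of equivalences commutes up to isomorphism.
\[ \begin{tikzcd}[column sep=large]
\D(Y) \arrow[d,"P_k"'] \arrow[r,"\Psi_{N+k}"] &
\D(\Lambda_{N+k}) \arrow[d,"\nu^-_{N+k}"] \\
\D(Y) \arrow[d,equal] \arrow[r,"\Psi_{N+k-1}"] &
\D(\Lambda_{N+k-1}) \arrow[d,"\nu^+_{N+k-1}"] \\
\D(Y) \arrow[r,"\Psi_{N+k}"] & \D(\Lambda_{N+k})
\end{tikzcd} \]
\end{thm}

\begin{cor}\label{flopflop}
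For all $k\in\Z$ we have $\KN'_{-k}\circ\KN_{N+k}\simeq P_k$.
\end{cor}

In \cite{H17}, the proof of Theorem \ref{main} depends on Theorem \ref{KN}. It
computes the Fourier--Mukai transforms for the two components of $\widehat Y$ and
for their intersection, and then reassembles them. The corollary was obtained
earlier by Cautis \cite{Ca12} from a categorical $\mathfrak{sl}_2$-action.
Addington, Donovan and Meachan \cite{ADM19} deduced it from a theorem on standard
flops in one dimension higher. They also treat Mukai flops other than the local
model, which we do not. Barbacovi \cite{Ba20} describes the flop-flop functor by a
spherical functor, and Tseu \cite{Ts24} compares the $\mathfrak{sl}_2$-equivalences
with window equivalences through matrix factorizations.

Our proof of Theorem \ref{main} involves no correspondence, no standard flop and no
spherical twist, and the only cohomology it computes on projective space is that of
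line bundles. Consider the Koszul complex $K$ of $v_1,\dots,v_N$. On $Y^+$ it is
exact, and so it computes the multi-mutation. This use of a Koszul complex is the
window technique of \cite{Se11,DS14}, applied to standard flops in \cite{ADM19}.
On $Y$, the relation $\sum f_iv_i=0$ makes one of the $N$ equations redundant, so
$K$ has two cohomology sheaves, both equal to $j_*\cO(k)$. The point is that
$K[-1]$ is then the inner cone in the definition of $P_k$. The same observation
proves that $j_*\cO(k)$ is a $\PP^n$-object, including the ring structure. The last
step, a comparison of two maps in a one-dimensional Hom space, is taken from
\cite{H17}.

\subsection{Plan of the article}
Section \ref{sec prelim} collects definitions and the quoted results. Section
\ref{sec nccr} constructs the NCCRs and their quiver, and Section \ref{sec moduli}
treats the moduli spaces. Section \ref{sec functors} compares the functors.
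Apart from the preliminaries, the proof of Theorem \ref{main} consists of
\S\ref{sec exist} and \S\S\ref{sec multi}--\ref{sec twist}.

\subsection{Notations}
\begin{itemize}
\item We work over $\C$. We write $\PP=\PP(V)$ for the space of lines in $V$ and
$\PP^\vee=\PP(V^*)$ for the space of hyperplanes.
\item The projection is $\pi\colon Y\to\PP$. The bundles $\cO_Y(a)$ and
$\cO_{Y^+}(a)$ are pulled back from $\PP$ and $\PP^\vee$.
\item $\D(Z)$ and $\D(\Lambda)$ are the bounded derived categories of coherent
sheaves and of finitely generated right modules.
\end{itemize}

\section{Preliminaries}\label{sec prelim}

\subsection{NCCRs and tilting bundles}
Let $M\neq0$ be a reflexive $R$-module. As $R$ is normal and Gorenstein,
$\End_R(M)$ is an \emph{NCCR} if and only if it is maximal Cohen--Macaulay over $R$
and has finite global dimension \cite[Lemma 2.23]{IW14}.

A vector bundle $\cT$ on a variety $Z$ is \emph{tilting} if $\Ext^{>0}(\cT,\cT)=0$
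and $\RHom(\cT,-)$ kills no non-zero object of $\mathrm{D}(\mathrm{Qcoh}\,Z)$. For
example, $\bigoplus_{a\in I_k}\cO_\PP(a)$ is tilting on $\PP$ \cite{Be78}.

\begin{thm}[{\cite[Theorem 7.6]{HV07}}]\label{tilting}
Let $\cT$ be a tilting bundle on a smooth variety $Z$ that is projective over an
affine variety. Then $\Lambda=\End(\cT)$ has finite global dimension, and
$\Psi_\cT=\RHom(\cT,-)\colon\D(Z)\to\D(\Lambda)$ is an equivalence with inverse
$-\otimes^L_\Lambda\cT$.
\end{thm}

\begin{lem}\label{change}
Let $\cT,\cS$ be tilting bundles on such a variety with $\Ext^{>0}(\cT,\cS)=0$,
and put $B=\Hom(\cT,\cS)$. Then
\[ \Psi_\cT\circ\Psi_\cS^{-1}\simeq-\otimes^L_{\End(\cS)}B,\qquad
   \Psi_\cS\circ\Psi_\cT^{-1}\simeq\RHom_{\End(\cT)}(B,-). \]
\end{lem}

\begin{proof}
If $Q$ is a bounded complex of finitely generated projective $\End(\cS)$-modules,
then $\RHom(\cT,Q\otimes\cS)=\Hom(\cT,Q\otimes\cS)=Q\otimes B$. This is the first
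isomorphism. Taking right adjoints gives the second.
\end{proof}

\subsection{The two resolutions as quotients}
Consider the graded domain
\[ A=\C[f_1,\dots,f_N,v_1,\dots,v_N]/(w),\qquad w=\sum_i f_iv_i,\qquad
   \deg f_i=1,\quad\deg v_i=-1. \]
A point of $\Spec A$ is a pair $(x,\xi)\in V\times V^*$ with $\xi(x)=0$. The map
$(x,\xi)\mapsto X=x\otimes\xi$ has image $\overline{B(1)}$, and its components
$f_iv_j$ generate $A_0$. Hence $R=A_0$. The open sets $\{x\neq0\}$ and
$\{\xi\neq0\}$ are $\C^\times$-torsors over
\begin{align*}
Y&=\{(X,L)\in\End(V)\times\PP\mid X(V)\subset L,\ X(L)=0\},\\
Y^+&=\{(X,H)\in\End(V)\times\PP^\vee\mid X(V)\subset H,\ X(H)=0\},
\end{align*}
via $L=\C x$ and $H=\Ker\xi$. Their intersection is a torsor over the common open
subset $U=B(1)$.

A complex $C$ of graded $A$-modules therefore descends to complexes $C_Y$ and
$C_{Y^+}$, which agree on $U$. The module $A(a)$ descends to $\cO_Y(a)$, to
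$\cO_{Y^+}(-a)$, and on $U$ to $\cM_a$. By \emph{symmetry} we mean the exchange
$f_i\leftrightarrow v_i$, which reverses the grading and swaps $Y$ with $Y^+$.

\subsection{P-twists}\label{sec def twist}
The variety $Y$ has dimension $2n$ and trivial canonical bundle. An object
$E\in\D(Y)$ with proper support is a \emph{$\PP^n$-object} if
$\Ext^*(E,E)=\C[h]/(h^{n+1})$ with $\deg h=2$. Its \emph{P-twist} $P_E$
\cite{HT06} is the Fourier--Mukai functor with kernel
\[ \Cone\Bigl(\Cone\bigl(E^\vee\boxtimes E[-2]
   \xrightarrow{h^\vee\boxtimes1-1\boxtimes h}E^\vee\boxtimes E\bigr)
   \longrightarrow\cO_\Delta\Bigr), \]
where the last arrow extends the trace. We use only three immediate consequences
of this definition.
\begin{enumerate}
\item[(P1)] The natural map $G\to P_E(G)$ is an isomorphism off the support of $E$.
\item[(P2)] If $\RHom(E,G)=0$, then $P_E(G)\simeq G$.
\item[(P3)] If $\RHom(E,G)=\C$, then $P_E(G)$ is the cone of a non-zero map
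from $\Cone(h\colon E[-2]\to E)$ to $G$.
\end{enumerate}
In (P3), $h^\vee$ acts by zero for degree reasons, and the map is non-zero because
it extends a generator of $\Hom(E,G)$.

\section{The NCCRs of $\overline{B(1)}$}\label{sec nccr}

\subsection{Existence}\label{sec exist}

\begin{lem}\label{coh}
We have $R\Gamma(Y,\cO_Y(a))=A_a$ for $a\geq-n$, and
$R\Gamma(Y^+,\cO_{Y^+}(-a))=A_a$ for $a\leq n$.
\end{lem}

\begin{proof}
The map $\pi$ is affine, and $\pi_*\cO_Y(a)$ is the cokernel of the injective
endomorphism $w$ of $\bigoplus_{m\geq0}\Sym^mV\otimes\cO_\PP(a+m)$. For $a\geq-n$
this sum has no higher cohomology, and its space of sections is $\C[f,v]_a$. The
second claim follows by symmetry.
\end{proof}

\begin{thm}\label{nccr}
\begin{enumerate}
\item For $|a|\leq n$ we have $M_a=A_a$, and this module is maximal
Cohen--Macaulay.
\item For every $k$, the bundles $\cT_k$ and $\cT'_k$ are tilting, and
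\[ \Lambda_k=\bigoplus_{a,b\in I_k}A_{b-a}=\End(\cT_k)=\End(\cT'_k). \]
This algebra is an NCCR of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $Z=\Spec A\setminus\{0\}$. Since $A$ is a hypersurface ring of dimension
$2n+1$, we have $H^0(Z,\cO)=A$ and $H^i(Z,\cO)=0$ for $0<i<2n$. Take the degree $a$
part of the Mayer--Vietoris sequence for $Z=\{x\neq0\}\cup\{\xi\neq0\}$. By Lemma
\ref{coh}, it gives an exact sequence
\[ 0\to A_a\xrightarrow{(1,1)}A_a\oplus A_a\to M_a\to0 \]
and shows that $H^i(U,\cM_a)=0$ for $0<i<2n-1$. Thus $M_a=A_a$, and its local
cohomology at the origin vanishes in degrees less than $2n$. Away from the origin
it is locally free.

(2) Every $M_b$ is the direct image of a line bundle on $U$, so it is reflexive,
and adjunction gives $\Hom_R(M_a,M_b)=\Hom_U(\cM_a,\cM_b)=M_{b-a}$. The displayed
equalities and the vanishing of higher self-extensions now follow from (1) and
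Lemma \ref{coh}. If $\RHom(\cT_k,G)=0$, then $\pi_*G=0$ by Beilinson's theorem,
and so $G=0$. Hence $\cT_k$ is tilting, and so is $\cT'_k$ by symmetry. Finally,
$\Lambda_k$ has finite global dimension by Theorem \ref{tilting} and is maximal
Cohen--Macaulay by (1).
\end{proof}

Let $e_a\in\Lambda_k$ be the idempotent attached to $a\in I_k$. Put
$\Psi_k=\Psi_{\cT_k}$, $\Psi'_k=\Psi_{\cT'_k}$ and
\[ \Theta_k=\Psi_k^{-1}\circ\Psi'_k\colon\D(Y^+)\xrightarrow{\sim}\D(Y). \]
The bundles $\cT_k$ and $\cT'_k$ agree on $U$ together with their
$\Lambda_k$-actions. So there is an isomorphism of functors
\begin{equation}\label{on U}
\Theta_k(-)|_U\simeq(-)|_U.
\end{equation}
Let $C$ be a bounded complex whose terms are finite sums of modules $A(a)$ with
$a\in I_k$. By Lemma \ref{coh}, both $\Psi_k(C_Y)$ and $\Psi'_k(C_{Y^+})$ are the
complex $\Hom_A(\bigoplus_{a\in I_k}A(a),C)_0$. Therefore
\begin{equation}\label{window}
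\Theta_k(C_{Y^+})\simeq C_Y.
\end{equation}

\subsection{Generators and relations}\label{sec quiver}

\begin{proof}[Proof of Theorem \ref{quiver}]
We may take $k=n$. Let $Q$ be the quotient of $S\widetilde\Gamma$ in the statement.
There is an evident homomorphism $Q\to\Lambda_n$. By symmetry it suffices to show
that $e_bQe_a\to A_d$ is bijective when $d=b-a\geq0$.

A change of direction in a path can be replaced by some $x_{ij}$. Hence $e_bQe_a$
is spanned by the elements
\begin{equation}\label{monomial}
x_{i_1j_1}\cdots x_{i_rj_r}\,f_{i_{r+1}}\cdots f_{i_{r+d}}.
\end{equation}
Between any two adjacent vertices we have $x_{ij}f_l=f_iv_jf_l=x_{lj}f_i$.
Composing with $v_m$ on one side or the other gives $x_{ij}x_{lm}=x_{lj}x_{im}$ at
every vertex. So \eqref{monomial} is symmetric in the indices $i$, and hence also
in the indices $j$. It thus depends only on the monomial
$f_{i_1}\cdots f_{i_{r+d}}v_{j_1}\cdots v_{j_r}$. We obtain a linear surjection
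$\C[f,v]_d\to e_bQe_a$, which kills the multiples of $w$ because $\sum x_{ii}=0$
in $Q$. The composite $A_d\twoheadrightarrow e_bQe_a\to A_d$ is the identity, so
both maps are bijective.
\end{proof}

\section{Recovering the crepant resolutions}\label{sec moduli}

For a commutative $\C$-algebra $C$, consider representations $(W_0,\dots,W_n)$ of
$\widetilde\Gamma$ with the above relations, in which each $W_a$ is an invertible
$C$-module and which are generated by $W_0=C$. Let $\widetilde{\mathcal R}(C)$ be
the set of their isomorphism classes.

\begin{thm}\label{moduli}
The functor $\widetilde{\mathcal R}$ is represented by $Y$, with universal family
$\cT_n$. Symmetrically, $Y^+$ is the fine moduli space of the representations
generated by $W_n$.
\end{thm}

\begin{proof}
Since $A_a=\Sym^aV^*\cdot A_0$ for $a\geq0$, generation by $W_0$ means that
$W_{a+1}=\sum_lf_lW_a$ for $0\leq a<n$. In particular, the open sets on which one
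of the maps $f_i\colon W_0\to W_1$ is invertible cover $\Spec C$.

Work on the $i$-th of these sets. If $W_a=f_iW_{a-1}$, then
$W_{a+1}=\sum_lf_lf_iW_{a-1}=f_iW_a$. So all the arrows $f_i$ are invertible, and
we use them to identify each $W_a$ with $C$. The relations $f_lf_i=f_if_l$ and
$v_lf_i=f_iv_l$ now say that the scalars by which $f_l$ and $v_l$ act do not depend
on the vertex. The only conditions left on these scalars are $f_i=1$ and $w=0$.
They define the chart $\{f_i\neq0\}$ of $Y$, and the family so obtained is $\cT_n$.
These identifications glue, because a representation has no non-trivial
automorphism that is the identity on $W_0$.
\end{proof}

\section{P-twists and the Kawamata--Namikawa equivalences}\label{sec functors}

\subsection{Multi-mutations}\label{sec multi}
We recall the definition from \cite{H17}, where it is made for $k=n$ and
transported to other $k$ by shifting all indices. Put $c=k-n$,
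$M=\bigoplus_{a=c}^kM_a$ and $W=\bigoplus_{a=c}^{k-1}M_a$. Then
$\nu_k^-=\RHom_{\Lambda_k}(B_k,-)$, where
\[ B_k=\Hom_R(M,W)\oplus\Ima\Bigl(\Hom_R(M,M_c^{\oplus N})
   \xrightarrow{(v_1,\dots,v_N)}\Hom_R(M,M_{c-1})\Bigr). \]
The functor $\nu_k^+$ is defined by symmetry.

Every monomial of negative degree is divisible by some $v_i$. So Theorem
\ref{nccr} and Lemma \ref{coh} identify the $(\Lambda_{k-1},\Lambda_k)$-bimodule
$B_k$ as
\[ B_k=\bigoplus_{a\in I_k,\ b\in I_{k-1}}A_{b-a}=\RHom(\cT'_k,\cT'_{k-1}). \]
By Lemma \ref{change} and symmetry,
\begin{equation}\label{nu}
\nu_k^-\simeq\Psi'_{k-1}\circ(\Psi'_k)^{-1},\qquad
\nu_k^+\simeq\Psi_{k+1}\circ\Psi_k^{-1}.
\end{equation}

\subsection{From objects to functors}
The next lemma, an argument of Eilenberg--Watts type, lets us recognize $\Theta_k$
from its values on $N$ line bundles.

A \emph{tensor functor} on $\D(\Lambda_k)$ is a functor isomorphic to
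$-\otimes^L_{\Lambda_k}\cG$, where $\cG$ is a complex of quasi-coherent sheaves on
$Y$ or $Y^+$ with a $\C$-linear left action of $\Lambda_k$. Examples are
$\Psi_k^{-1}$ and $(\Psi'_k)^{-1}$. By associativity, a tensor functor remains one
when it is preceded by the derived tensor product with a bimodule. It also remains
one when it is followed by a Fourier--Mukai functor $\Phi$. Indeed, compute $\Phi$
with a finite locally free resolution of its kernel and the \v Cech complex of a
finite affine cover. This construction is functorial on complexes, so $\Phi(\cG)$
inherits the action, and $\Phi(Q\otimes\cG)\simeq Q\otimes\Phi(\cG)$ naturally for
bounded complexes $Q$ of finitely generated projective modules.

\begin{lem}\label{rigid}
Let $\Xi\colon\D(Y^+)\to\D(Y)$ be a functor such that
\begin{enumerate}
\item[(a)] $\Xi\circ(\Psi'_k)^{-1}$ is a tensor functor,
\item[(b)] $\Xi(-)|_U\simeq(-)|_U$ as functors, and
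\item[(c)] $\Xi(\cO_{Y^+}(-a))\simeq\cO_Y(a)$ for all $a\in I_k$.
\end{enumerate}
Then $\Xi\simeq\Theta_k$.
\end{lem}

\begin{proof}
Write $\Xi\circ(\Psi'_k)^{-1}\simeq-\otimes^L_{\Lambda_k}\cG$. By (c) we have
$e_a\cG\simeq\cO_Y(a)$ in $\D(Y)$. So $\cG$ has cohomology only in degree $0$, and
by truncation we may assume that it is a sheaf. Evaluating (b) at $\cT'_k$ gives an
isomorphism $\theta\colon\cG|_U\to\cT'_k|_U=\cT_k|_U$, which is $\Lambda_k$-linear
by naturality. On each summand $e_a\cG\simeq\cO_Y(a)$, it is multiplication by a
unit of $H^0(U,\cO)=R=H^0(Y,\cO)$. Hence $\theta$ extends to an isomorphism
$\cG\to\cT_k$. The extension is $\Lambda_k$-linear because $U$ is dense. Thus
$\Xi\circ(\Psi'_k)^{-1}\simeq\Psi_k^{-1}$.
\end{proof}

\subsection{The Koszul complex and the P-twist}\label{sec twist}
Fix $k\in\Z$ and put $E=j_*\cO_\PP(k)$. Consider the Koszul complex of
$v_1,\dots,v_N$, placed in degrees $-N,\dots,0$:
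\[ K=\Bigl[\,\underbrace{\textstyle\bigwedge^NV\otimes A(k+N)\to\cdots\to
   V\otimes A(k+1)}_{F}\to A(k)\Bigr]. \]
We place the indicated complex $F$ in degrees $-n,\dots,0$, so that there is an
exact triangle
\begin{equation}\label{stupid}
K[-1]\xrightarrow{\ \delta\ }F\to A(k)\to K.
\end{equation}
The $v_i$ have no common zero on $Y^+$. Hence $K_{Y^+}$ is exact and
$\cO_{Y^+}(-k)\simeq F_{Y^+}$. The twists occurring in $F$ lie in $I_{N+k}$, so
\eqref{window} gives
\begin{equation}\label{values}
\Theta_{N+k}(\cO_{Y^+}(-a))\simeq
\begin{cases} F_Y & (a=k),\\ \cO_Y(a) & (k<a\leq k+n).\end{cases}
\end{equation}

We now look at the same complex on $Y$.

\begin{lem}\label{two sheaves}
There is an exact triangle $E[-2]\xrightarrow{\ h\ }E\to K_Y[-1]\to E[-1]$.
\end{lem}

\begin{proof}
Up to the twist by $\cO_Y(k)$, $K_Y$ is the Koszul complex of the map
$\sigma\colon V\otimes\cO_Y(1)\to\cO_Y$ given by the $v_i$. In the Euler sequence
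\[ 0\to\cO_Y\xrightarrow{\ s\ }V\otimes\cO_Y(1)\to\pi^*T_\PP\to0 \]
we have $\sigma\circ s=w=0$. The induced map $\pi^*T_\PP\to\cO_Y$ is the
tautological one on the total space of $\Omega_\PP$, and it cuts out the zero
section. Its Koszul complex, twisted by $\cO_Y(k)$, is therefore a resolution $K'$
of $E$. The exterior powers of the Euler sequence form an exact sequence of
complexes
\[ 0\to K'[1]\xrightarrow{\ s\wedge\ }K_Y\to K'\to0, \]
which gives the triangle.
\end{proof}

\begin{prop}\label{twist}
The sheaf $E$ is a $\PP^n$-object with generator $h$. Moreover
$P_k(F_Y)\simeq\cO_Y(k)$, and $P_k(\cO_Y(a))\simeq\cO_Y(a)$ for $k<a\leq k+n$.
\end{prop}

\begin{proof}
The normal bundle of $j$ is $\Omega_\PP$, so $j^!\cO_Y=\cO_\PP(-N)[-n]$. Thus
\[ \RHom(E,\cO_Y(k+i))=R\Gamma(\PP,\cO(i-N))[-n]=
\begin{cases} \C[-2n] & (i=0),\\ 0 & (0<i<N),\\ \C[-n] & (i=N).\end{cases} \]
Only the leftmost term of $F_Y$ contributes to $\RHom(E,F_Y)$, and only the two
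end terms of $K_Y$ contribute to $\RHom(E,K_Y)$. Hence
\[ \RHom(E,F_Y)=\C,\qquad \Ext^i(E,K_Y)=0\quad(i\neq-1,2n). \]

Lemma \ref{two sheaves} gives exact sequences
\[ \Ext^i(E,K_Y)\to\Ext^i(E,E)\xrightarrow{\ h\ }\Ext^{i+2}(E,E)\to
   \Ext^{i+1}(E,K_Y). \]
So $\Ext^1(E,E)=0$, and the middle map is bijective for $0\leq i\leq2n-2$. Also
$\Hom(E,E)=\C$, and $\Ext^{>2n}(E,E)=0$ since $Y$ is smooth of dimension $2n$.
Therefore $\Ext^*(E,E)=\C[h]/(h^{n+1})$.

The claim on $\cO_Y(a)$ is now (P2). By (P3) and Lemma \ref{two sheaves},
$P_k(F_Y)$ is the cone of a non-zero map $K_Y[-1]\to F_Y$. By \eqref{stupid},
$\cO_Y(k)$ is the cone of $\delta_Y\colon K_Y[-1]\to F_Y$. This map is non-zero
too: otherwise $K_Y$, which has cohomology $E$ in degree $-1$, would be a direct
summand of $\cO_Y(k)$. Since $\Ext^1(E,F_Y)=0$, Lemma \ref{two sheaves} embeds
$\Hom(K_Y[-1],F_Y)$ in $\Hom(E,F_Y)=\C$. So the two maps are proportional, and
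their cones are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{rigid}, with index $N+k-1$, to $\Xi=P_k\circ\Theta_{N+k}$.
Condition (a) holds because Lemma \ref{change} gives
\[ \Xi\circ(\Psi'_{N+k-1})^{-1}\simeq
   P_k\circ\Psi_{N+k}^{-1}\circ(-\otimes^L_{\Lambda_{N+k-1}}B_{N+k}). \]
Condition (b) follows from (P1) and \eqref{on U}. Condition (c) follows from
\eqref{values} and Proposition \ref{twist}. We conclude that
\begin{equation}\label{shift}
P_k\circ\Theta_{N+k}\simeq\Theta_{N+k-1}.
\end{equation}
In particular $P_k$ is an equivalence. By \eqref{shift} and \eqref{nu},
\[ \Psi_{N+k-1}\circ P_k\simeq\Psi'_{N+k-1}\circ(\Psi'_{N+k})^{-1}\circ\Psi_{N+k}
   \simeq\nu^-_{N+k}\circ\Psi_{N+k}. \]
This is the upper square. The lower square is the second formula in \eqref{nu}.
\end{proof}

\subsection{The Kawamata--Namikawa functors}\label{sec KN}
Let $\widetilde Y$ be the common blow-up of $Y$ and $Y^+$ along their zero
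sections. Its exceptional divisor is the incidence variety
$D\subset\PP\times\PP^\vee$, and $\widetilde Y$ is the total space of
$\cO_D(-1,-1)$. Put $\widehat Y=\widetilde Y\cup_D(\PP\times\PP^\vee)$, with
projections $Y\xleftarrow{q}\widehat Y\xrightarrow{p}Y^+$. The line bundle
$\cL_k=q^*\cO_Y(-k)\otimes p^*\cO_{Y^+}(-k)$ is the one that restricts to
$\cO_{\widetilde Y}(kD)$ and $\cO(-k,-k)$ on the two components. By definition,
\[ \KN_k=Rp_*(Lq^*(-)\otimes\cL_k),\qquad \KN'_k=Rq_*(Lp^*(-)\otimes\cL_k). \]
We avoid separating the components by viewing $\widehat Y$ as a zero locus.

\begin{lem}\label{push}
For $0\leq m\leq n$ we have $Rq_*p^*\cO_{Y^+}(-m)\simeq\cO_Y(m)$.
\end{lem}

\begin{proof}
The tautological hyperplane bundle on $\PP^\vee$ is $\Omega_{\PP^\vee}(1)$. So the
maps $X|_H\colon H\to L$ define a morphism
$\cO_Y(1)\boxtimes\Omega_{\PP^\vee}(1)\to\cO$ on $Y\times\PP^\vee$. Its zero scheme
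parametrizes triples $(L,H,t\colon V/H\to L)$ with $t\varepsilon=0$, where
$\varepsilon\colon L\to V/H$ is the natural map. This is a normal crossing divisor
in the total space of $\cO_{\PP\times\PP^\vee}(-1,-1)$, with components
$\{\varepsilon=0\}=\widetilde Y$ and $\{t=0\}=\PP\times\PP^\vee$. In other words,
it is $\widehat Y$.

This zero scheme has the expected codimension $n$ in $Y\times\PP^\vee$. Hence
$p^*\cO_{Y^+}(-m)$ has a Koszul resolution whose term in degree $-i$ is
$\cO_Y(i)\boxtimes\Omega^i_{\PP^\vee}(i-m)$. By Bott's formula
\cite[Chapter I, \S1.1]{OSS80}, for $0\leq i,m\leq n$ the complex
$R\Gamma(\PP^\vee,\Omega^i(i-m))$ is $\C[-m]$ if $i=m$ and zero otherwise. Pushing
forward to $Y$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KN} and Corollary \ref{flopflop}]
We apply Lemma \ref{rigid} to $\Xi=\KN'_{n-k}$. This is a Fourier--Mukai functor,
so (a) holds. The open set $q^{-1}(U)=\{t\neq0\}$ is the graph of the identity of
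$U$, and $t$ trivializes $\cL_1$ on it, so (b) holds. For $a\in I_k$, the integer
$m=a+n-k$ lies between $0$ and $n$, and Lemma \ref{push} gives
\[ \KN'_{n-k}(\cO_{Y^+}(-a))\simeq\cO_Y(k-n)\otimes Rq_*p^*\cO_{Y^+}(-m)
   \simeq\cO_Y(a). \]
This is (c). Hence $\KN'_{n-k}\simeq\Theta_k$, and by symmetry
$\KN_k\simeq\Theta_k^{-1}$. The corollary is now a restatement of \eqref{shift}.
\end{proof}

\subsection{Factorization into Iyama--Wemyss mutations}
For completeness we show that $K$ also factors the multi-mutation. The idea of
cutting the complex into short exact sequences is from \cite{H17}, and the passage
from tilting bundles to mutations follows \cite[Lemma 2.22]{H22}; see also
\cite{HH23}. Dimension shifting takes the place of the cohomology computations
in \cite{H17}.

Let $M$ give an NCCR and let $0\neq W\in\add M$. Choose a map
$b\colon W_1^*\to M^*$ with $W_1\in\add W$ such that $\Hom_R(W^*,b)$ is surjective,
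and put $L=(\Ker b)^*$. The \emph{left mutation} of $M$ at $W$ is $W\oplus L$
\cite{IW14}. The \emph{mutation functor} is $\RHom_{\End_R(M)}(B,-)$, where
\[ B=\Hom_R(M,W)\oplus\Ima\bigl(\Hom_R(M,W_1)\to\Hom_R(M,L)\bigr). \]

\begin{thm}\label{IW}
Let $N\geq3$ and $k\in\Z$. Each of $\nu^-_{N+k}$ and $\nu^+_{N+k-1}$ is a
composition of $N-1$ mutation functors at $W=\bigoplus_{a=k+1}^{k+n}M_a$.
\end{thm}

\begin{proof}
By symmetry we need only treat $\nu^-_{N+k}$. Put
$\cW=\bigoplus_{a=k+1}^{k+n}\cO_{Y^+}(-a)$, and cut $K_{Y^+}$ into exact sequences
of vector bundles
\[ 0\to\cZ_i\to K^{-i}_{Y^+}\to\cZ_{i-1}\to0\qquad(1\leq i\leq n). \]
The middle terms lie in $\add\cW$. Put $\cS_i=\cW\oplus\cZ_i$, so that
$\cS_n=\cT'_{N+k}$ and $\cS_0=\cT'_{N+k-1}$.

Descending induction on $i$ gives $\Ext^{>0}(\cW,\cZ_i)=0$, and ascending induction
gives $\Ext^{>0}(\cZ_i,\cW)=0$. For $r>0$ it follows that
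\[ \Ext^r(\cZ_i,\cZ_i)\simeq\Ext^{r+1}(\cZ_{i-1},\cZ_i)\simeq
   \Ext^r(\cZ_{i-1},\cZ_{i-1}), \]
and these groups vanish by induction. The sequences also show that each $\cS_i$
generates. So $\cS_i$ is tilting. Applying $\Hom(\cS_i,-)$ to the $i$-th sequence
then gives $\Ext^{>0}(\cS_i,\cS_{i-1})=0$.

Since $Y^+\setminus U$ has codimension $n\geq2$, the functor $\Gamma=H^0(Y^+,-)$
embeds vector bundles fully faithfully into reflexive $R$-modules, and it commutes
with duals. As $\Ext^1(\cZ_{i-1},\cW)=0$, every map $\cS_i\to\cW$ factors through
$\cS_i\to\cW\oplus K^{-i}_{Y^+}$. So for $M=\Gamma(\cS_i)$ we may take the dual of
the latter map as $b$, and then $L=\Gamma(\cZ_{i-1})$. As $\Ext^1(\cS_i,\cZ_i)=0$,
we get $B=\Hom(\cS_i,\cS_{i-1})$. By Lemma \ref{change}, the mutation functor is
$\Psi_{\cS_{i-1}}\circ\Psi_{\cS_i}^{-1}$. The composite of these functors for
$i=n,\dots,1$ is $\nu^-_{N+k}$ by \eqref{nu}.
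\end{proof}

\end{document}
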